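\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\vac{|0\rangle}
\def\bb{\mathbf{b}}
\def\BB{\mathbf{B}}
\def\HH{\mathbf{H}}
\def\NN{\mathbf{N}}
\def\Sch{\mathbf{S}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\hg{\hat{\mathfrak{g}}}
\def\lv{\mathfrak{l}}
\def\OO{\mathcal{O}}
\def\hW{\widehat{W}}
\def\hA{\widehat{A}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\St{\mathrm{St}}
\def\ch{\mathrm{ch}\,}
\def\ad{\mathrm{ad}\,}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\begin{document}
\title{Affine Schur algebras and canonical bases\\ of Fock spaces of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

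\paragraph{0.1 Introduction.} The Varagnolo--Vasserot formula recovers the Leclerc--Thibon basis $\BB^+=\{\bb^+_\lambda\}$ of the level one Fock space (see \cite{LT}) from the canonical basis of the Hall algebra of the cyclic quiver with $n$ vertices. It reads
\begin{equation}\label{E:0}
\bb_\lambda\vac=\bb^+_\lambda,
\end{equation}
where $\vac$ is the vacuum and $\bb_\lambda$ is attached to the multisegment formed by the rows of $\lambda$. It was conjectured in \cite{VV}, as a $q$-analogue of Lusztig's character formula in type $A$, and it is the main theorem of Schiffmann's paper \cite{Sc}. That paper also treats Uglov's Fock spaces of higher level. Later work on the subject, such as \cite{StW}, \cite{DX} and \cite{SW}, remains in type $A$.

Both sides of (\ref{E:0}) have a meaning for any root system. Lanini, Ram and Sobaje \cite{LRS} defined a Fock space $\Lambda$ with a basis indexed by dominant weights, and asked for operators on it that would replace the quantum affine algebra. Closely related modules occur for metaplectic groups (see \cite{BP}, and \cite{Bu} for such operators in type $C$). On finite wedges the Hall algebra acts through an affine $q$-Schur algebra $\Sch$, and this algebra, with its canonical basis $\BB$, exists in every type (see \cite{CLW}).

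We prove (\ref{E:0}) \emph{for every root system, every $n\geq 1$ and every dominant weight $\lambda$}, and we show that all the other elements of $\BB$ kill the vacuum (Theorem 3.1). We then extend the result to the whole antispherical module of the affine Hecke algebra (Theorem 4.1). For types $A_{D-1}$ with $D\to\infty$, Theorem 3.1 gives Schiffmann's theorem. For $n=1$ it is Lusztig's theorem \cite[\S 6]{L1} on the spherical Hecke algebra, a form of the Casselman--Shalika formula. When $n$ is so large that $\rho$ lies in the closed fundamental alcove, it is immediate from the definitions. To our knowledge the range between these two extremes had not been treated outside type $A$. If there are two root lengths, we use the affine Weyl group which governs linkage for the quantum group at a root of unity. For some $n$ this is not the group used in \cite{LRS}, and with that group (\ref{E:0}) can fail (Section 3.6). Higher levels are not considered here.

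The argument of \cite{Sc} uses the center and the crystal of the Hall algebra, which are not available in general. We work instead in category $\OO$ for the affine Lie algebra at a positive level. The coefficients of $\bb^+_\nu$ in the vectors $\bb\vac$ turn out to be composition multiplicities of one module $Q$, obtained from a simple module by dual twisting functors. We control the submodules of $Q$ by tensoring with loop modules, and its quotients by a contravariant form.

Several ideas are borrowed. The use of tensor products is modelled on the theory of projective functors (\cite{BG}; see \cite{FM} for the affine case). Twisting functors are due to Arkhipov \cite{Ar}, and Mazorchuk \cite{Maz} used them in a similar spirit for Kostant's problem. Lemma \ref{L:pos} is a Hecke algebra version of a cleanness argument from \cite{BGMRR}. The interpolation of powers of a root vector in the appendix comes from Mathieu \cite{Mat}.

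\paragraph{0.2 Notations.} Put $\A=\Z[v,v^{-1}]$ and let $n\geq1$ be an integer. Let $\g$ be a simple complex Lie algebra with Borel and Cartan subalgebras $\mathfrak b\supset\h$. We write $R$, $R^+$, $X$, $X^+$, $W_0$ and $\rho$ for the roots, the positive roots, the weight lattice, the dominant weights, the Weyl group and the half sum of $R^+$. The simple $\g$-module of highest weight $\lambda\in X^+$ is $E_\lambda$. The invariant form on $V=X\otimes\R$ is normalized by $(\alpha,\alpha)=2$ for short roots, and
$$d_\alpha=(\alpha,\alpha)/2,\qquad n_\alpha=n/\gcd(n,d_\alpha).$$
Theorems and propositions are referred to by the number of their paragraph.

\section{The Fock space of a root system.}

\paragraph{1.1} Let $\hW$ be the group generated by the reflections of $V$ in the hyperplanes $(\xi,\alpha)+jn=0$, where $\alpha\in R$, $j\in\Z$. Let $W$ be the subgroup obtained by keeping only the hyperplanes with $d_\alpha\mid jn$, that is, those on which $\langle\xi,\alpha^\vee\rangle\in n_\alpha\Z$. Both are affine Weyl groups containing $W_0$, and $W$ preserves $X$. If every $d_\alpha$ divides $n$ then $W=\hW$. If every $d_\alpha$ is prime to $n$ then $W=W_0\ltimes n\Z R$.

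Let $\hA\subset A$ be the dominant alcoves of $\hW$ and $W$ having $0$ as a vertex. They define Coxeter structures, with length functions $\hat l$ and $l$. Let $x\in W$ and $\hat x\in\hW$ be the shortest elements such that
$$a=x^{-1}\rho\qquad\text{and}\qquad\theta=\hat x^{-1}\rho$$
lie in the closures of $A$ and $\hA$ respectively.

\begin{lem}\label{L:min}
\begin{enumerate}
\item[i)] If $y\in W$ and $l(y)<l(x)$, then $ya$ is fixed by a reflection of $W_0$.
\item[ii)] If $y\in\hW$, $\hat l(y)<\hat l(\hat x)$ and $y\theta\in X$, then $y\theta$ is fixed by a reflection of $W_0$.
\end{enumerate}
\end{lem}
\begin{proof} Let $N(\xi)$ be the number of hyperplanes of $W$ strictly separating $\xi$ from $0$. This function is $W_0$-invariant, and $N(\rho+\lambda)\geq N(\rho)$ for $\lambda\in X^+$. So $N(\xi)\geq N(\rho)=l(x)$ for every $W_0$-regular $\xi\in X$. Since $N(ya)\leq l(y)$, we get i). The same argument for $\hW$ gives ii).
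\end{proof}

\paragraph{1.2} We follow the conventions of \cite{So}. The Hecke algebra $\HH$ of $W$ has the standard $\A$-basis $(H_w)$, with $(H_s+v)(H_s-v^{-1})=0$ for simple $s$. Its Kazhdan--Lusztig basis consists of the bar-invariant elements
$$C_w=\sum_{y\leq w}p_{y,w}H_y,\qquad p_{w,w}=1,\qquad p_{y,w}\in v\Z[v]\ \text{ for }y<w.$$
Thus $C_s=H_s+v$. If $sw<w$ then $C_sC_w=(v+v^{-1})C_w$. Otherwise $C_sC_w\in\sum_y\N\,C_y$ (see \cite[6.6 and Ch.~15]{L2}).

The antispherical module is the right $\HH$-module $\NN=\epsilon\HH$ defined by the relations $\epsilon H_s=-v\epsilon$ for the simple reflections $s\in W_0$. Let ${}^0W$ be the set of $z$ which are shortest in $W_0z$. Then $(\epsilon H_z)$ and $(\epsilon C_z)$, for $z\in{}^0W$, are bases of $\NN$, and $\epsilon C_w=0$ for $w\notin{}^0W$ (see \cite[\S3]{So}).

\paragraph{1.3} The stabilizer $W_b$ of $b\in\overline A\cap X$ is a finite standard parabolic subgroup. Write $C_b$ for the Kazhdan--Lusztig element of its longest element. The \emph{Fock space} is
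$$\Lambda=\bigoplus_{b\in\overline A\cap X}\NN C_b.$$
We have
\begin{equation}\label{E:sing}
\epsilon H_yC_b=0\qquad\text{if $yb$ is fixed by a reflection of $W_0$.}
\end{equation}
Indeed, we may take $y$ shortest in $W_0yW_b$. Then $H_sH_y=H_yH_{s'}$ for some simple $s\in W_0$ and $s'\in W_b$, so $(v+v^{-1})\epsilon H_yC_b=0$.

Given $\lambda\in X^+$, let $b\in\overline A$ be conjugate to $\rho+\lambda$ under $W$. Let $y$ and $z$ be the shortest and the longest elements of $W$ taking $b$ to $\rho+\lambda$. In the summand $\NN C_b$ put
$$|\lambda\rangle=\epsilon H_yC_b,\qquad\bb^+_\lambda=\epsilon C_z.$$
The map $\lambda\mapsto(b,z)$ is a bijection from $X^+$ onto the set of pairs for which $z\in{}^0W$ is longest in $zW_b$. By (\ref{E:sing}) the $|\lambda\rangle$ form a basis of $\Lambda$, and $\bb^+_\lambda$ is the unique bar-invariant element of $|\lambda\rangle+\sum_\mu v\Z[v]\,|\mu\rangle$. The vacuum is $\vac=\epsilon H_xC_a$. When every $d_\alpha$ is prime to $n$, the module $\Lambda$ is, up to conventions, that of \cite{LRS}.

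\paragraph{1.4} The \emph{affine Schur algebra} is $\Sch=\mathrm{End}_\HH(\bigoplus_b\HH C_b)$, with $b$ running over $\overline A\cap X$. Its canonical basis $\BB=\{\bb_{\xi,\eta}\}$ is indexed by the $W$-orbits of pairs $(\xi,\eta)\in X\times X$, as follows (compare \cite[\S2]{CLW}). Each orbit contains a unique pair $(b,wb')$ with $b,b'\in\overline A$ and $w$ longest in $W_bwW_{b'}$. Then $C_w\in C_b\HH\cap\HH C_{b'}$. The element $\bb_{b,wb'}$ maps $C_b$ to $C_w\in\HH C_{b'}$ and kills the other summands. It acts on $\Lambda$ by
$$\NN C_b\to\NN C_{b'},\qquad mC_b\mapsto mC_w.$$
For $\lambda\in X^+$ we put
$$\bb_\lambda=\bb_{\rho,\rho+\lambda}.$$
These elements are distinct, because the orbit of $(\xi,\eta)$ determines $W_0(\eta-\xi)$.

For $\g=\mathfrak{sl}_D$, the summands of $\Lambda$ are the weight spaces of the $D$-fold $q$-wedge. The Hall algebra acts on them through $\Sch$, and the canonical basis element of the multisegment of a partition $\lambda$ acts on the vacuum as $\bb_\lambda$. The semi-infinite wedge is the limit $D\to\infty$. See \cite[\S\S7--10]{VV}; we shall not use these facts.

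\paragraph{1.5} Let $W^{\max}$ be the set of $w$ which are longest in $W_aw$. For $w\in W^{\max}$ write
\begin{equation}\label{E:c}
\epsilon H_xC_w=\sum_{z\in{}^0W}c_{w,z}\,\epsilon C_z.
\end{equation}
These coefficients describe the action of $\BB$ on $\vac$. The next lemma allows us to compute them at $v=1$.

\begin{lem}\label{L:pos} Each $c_{w,z}$ belongs to $\N$.
\end{lem}
\begin{proof} Let $x=s_1\cdots s_r$ be reduced. By Lemma \ref{L:min} and (\ref{E:sing}), $\epsilon H_yC_w=0$ if $l(y)<r$. Hence $\epsilon H_xC_w=\epsilon C_{s_1}\cdots C_{s_r}C_w$, and this product becomes zero if one factor $C_{s_j}$ is omitted.

In the basis $(C_y)$, left multiplication by $C_s$ is $(v+v^{-1})P_s+P'_s$, where $P_s$ is diagonal with entries $0,1$ and $P'_s$ has entries in $\N$. Expand $C_{s_1}\cdots C_{s_r}C_w$ accordingly. A term containing $P_{s_j}$ is bounded, coefficient by coefficient, by $v+v^{-1}$ times the product with $C_{s_j}$ omitted. So it involves no $C_z$ with $z\in{}^0W$. Only $P'_{s_1}\cdots P'_{s_r}C_w$ contributes to (\ref{E:c}).
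\end{proof}

\section{Twisting functors and loop modules.}

\paragraph{2.1} Let $\hg$ be the untwisted affine Kac--Moody algebra of $\g$, with loop variable $t$, Borel and Cartan subalgebras $\hat{\mathfrak b}\supset\hat\h$, and enveloping algebra $U$. Write $\hat\h^*=\h^*\oplus\C\delta\oplus\C\delta'$, where $\delta$ is the null root. The form on $V$ extends to an invariant form for which $\delta,\delta'$ are isotropic and orthogonal to $\h^*$, with $(\delta,\delta')=1$. Let $\hat\rho\in\rho+\R\delta'$ take the value $1$ on the simple coroots. For $\xi\in V$ put
$$\tilde\xi=\xi+n\delta'-\frac{|\xi|^2}{2n}\,\delta.$$
Then
\begin{equation}\label{E:par}
(\tilde\xi,\alpha+j\delta)=(\xi,\alpha)+jn,\qquad(\tilde\xi,\tilde\eta)=-\tfrac12|\xi-\eta|^2.
\end{equation}
The map $\xi\mapsto\tilde\xi$ identifies $\hW$ with the Weyl group of $\hg$. A real root is positive exactly when it is positive on $\hA$.

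Let $M(\xi)$ be the Verma module of highest weight $\tilde\xi-\hat\rho$, and $L(\xi)$ its simple quotient. We normalize the Casimir operator $\Omega$ to be $(\gamma,\gamma)$ on modules of highest weight $\gamma-\hat\rho$. It vanishes on $M(\xi)$.

Let $\Xi=\hW X$, a finite union of cosets of $X$. Let $K$ be the group of all formal sums $\chi=\sum_{\xi\in\Xi}\chi(\xi)[M(\xi)]$ with integer coefficients. The group $\hW$ acts on it by $w[M(\xi)]=[M(w\xi)]$. The coefficient of each simple root in $\tilde\xi-n\delta'$ tends to $-\infty$ as $|\xi|\to\infty$, so each $\chi\in K$ defines a formal character. We denote by $\OO$ the category of weight modules $M$ whose character is of this form, and by $[M]$ the corresponding element of $K$. It is closed under subquotients, and its simple objects are the $L(\xi)$, $\xi\in\Xi$. Composition multiplicities extend to $K$ by the finite sums
$$[\chi:L(\zeta)]=\sum_\xi\chi(\xi)\,[M(\xi):L(\zeta)].$$

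\paragraph{2.2} Let $\preceq$ be the order on $\Xi$ generated by $\xi\prec s_\beta\xi$, for positive real roots $\beta$ with $(\tilde\xi,\beta)>0$. On each $\hW$-orbit it is the Bruhat order. In particular, for simple $s$,
\begin{equation}\label{E:lift}
s\xi\prec\xi\preceq\eta\quad\Longrightarrow\quad s\xi\preceq s\eta.
\end{equation}
If $\xi\preceq\eta$ then $\tilde\xi-\tilde\eta$ is a nonnegative real combination of positive roots. By \cite{KK}, $[M(\xi):L(\eta)]\neq0$ implies $\xi\preceq\eta$.

We say that $M\in\OO$ has \emph{leading term} $\eta$ if $[M]-[M(\eta)]$ involves only $[M(\xi)]$ with $\xi\succ\eta$. This holds for $L(\eta)$. It implies that the weight space of weight $\tilde\eta-\hat\rho$ is a line of singular vectors, which we call the \emph{leading line} of $M$.

\paragraph{2.3} Let $g\in\hW$ satisfy $g\hA\subset A$, and let $b\in\overline A\cap X$. The real roots integral on $\tilde b$ are those whose hyperplanes belong to $W$, and $g^{-1}$ preserves their signs. So $g^{-1}\tilde b$ is dominant for its integral roots, and its integral Weyl group is the Coxeter group $g^{-1}Wg$.

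The theorem of Kashiwara and Tanisaki \cite[Theorem 1.1]{KT} states that, for $w\in W$ longest in $wW_b$,
$$[L(g^{-1}wb)]=\sum_{y\in W}q_{w,y}\,[M(g^{-1}yb)],$$
where $(q_{w,y})$ is the inverse of the matrix $(p_{y,w}(1))$. For such $w$ the number $p_{y,w}(1)$ depends only on $yW_b$. Hence
\begin{equation}\label{E:KT}
[M(g^{-1}yb):L(g^{-1}wb)]=p_{y,w}(1)\qquad(y\in W).
\end{equation}

\paragraph{2.4} Let $u\mapsto u^*$ be the anti-involution of $U$ which fixes $\hat\h$ and exchanges the Chevalley generators. It defines the restricted dual $DM$ of a weight module $M$. A bilinear form $B$ is \emph{contravariant} if $B(um,m')=B(m,u^*m')$; it need not be symmetric.

Let $\alpha$ be a simple root of $\hg$, with reflection $s$ and $\mathfrak{sl}_2$-triple $e,h,f$. Put $\sigma=\exp(\ad f)\exp(-\ad e)\exp(\ad f)$. Let $U_f$ be the localization of $U$ at the powers of $f$. For a weight module $M$ put $M_f=U_f\otimes_UM$, and write $M_f/M$ for the cokernel of $M\to M_f$. The twisted module $T_sM$ is $M_f/M$, with $u\in U$ acting as $\sigma(u)$. Put $G_s=DT_sD$.

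The properties below are well known for finite-dimensional Lie algebras (see \cite{AS}). We check them in our setting in the appendix, where Lemma \ref{L:form} is also proved.

\begin{lem}\label{L:tw}
\begin{enumerate}
\item[i)] If $M\in\OO$, then $G_sM\in\OO$ and $[G_sM]=s[M]+[M']$ for some quotient $M'$ of $M$.
\item[ii)] $\Hom(T_sM,N)\simeq\Hom(M,G_sN)$, naturally in the weight module $M$ and in $N\in\OO$.
\item[iii)] $T_s(M\otimes Y)\simeq T_sM\otimes Y$ for every integrable module $Y$.
\item[iv)] If $(\tilde\xi,\alpha)>0$ and $m$ is a highest weight vector of $M(\xi)$, then $T_sM(\xi)\simeq M(s\xi)$, with highest weight vector $f^{-1}m$.
\end{enumerate}
\end{lem}

\begin{lem}\label{L:form} Let $M\in\OO$ and let $B$ be a contravariant form on $T_sM$. There is a contravariant form $B^\sharp$ on $M$ such that
$$B^\sharp(m,m)=-k\,B(f^{-1}m,f^{-1}m)$$
whenever $em=0$ and $hm=(k-1)m$ with $k>0$.
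\end{lem}

\paragraph{2.5} For $\lambda\in X^+$ consider the loop module $Y_\lambda=\bigoplus_{j\in\R}E_\lambda t^j$. It is integrable of level $0$, and its weights are the $\mu+j\delta$ with $\mu$ a weight of $E_\lambda$. Allowing real exponents spares us from keeping track of shifts by $\delta$.

\begin{lem}\label{L:loop} For $\lambda,\nu\in X^+$ we have $\dim\Hom_{\hg}(M(\rho)\otimes Y_\lambda,L(\rho+\nu))\leq\delta_{\lambda,\nu}$.
\end{lem}
\begin{proof} The module $M(\rho)\otimes Y_\lambda$ is induced from the $\hat{\mathfrak b}$-module $\C_{\tilde\rho-\hat\rho}\otimes Y_\lambda$, and $\tilde\rho-\hat\rho$ vanishes on $\h$. So a homomorphism is determined by a map $\phi:Y_\lambda\to L(\rho+\nu)$ which commutes with $\mathfrak b\oplus t\g[t]$ and has a fixed degree for the loop gradings. Both modules are locally finite over $\g$, so $\phi$ commutes with $\g$.

If $\phi\neq0$, there is a largest $j$ with $\phi(E_\lambda t^j)\neq0$, and $t\g[t]$ kills this subspace. As $L(\rho+\nu)$ is simple, the subspace lies in its top graded piece $E_\nu$. Thus $j$ does not depend on $\phi$, and restriction to $E_\lambda t^j$ embeds our space in $\Hom_\g(E_\lambda,E_\nu)$.
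\end{proof}

\section{Proof of the Varagnolo--Vasserot formula in all types.}

\paragraph{3.1} Here is our main result. It holds for any $\g$ and any $n\geq1$.

\begin{theo} We have $\bb_\lambda\vac=\bb^+_\lambda$ for every $\lambda\in X^+$. Every other element of $\BB$ annihilates $\vac$.
\end{theo}

\begin{cor} The $\Sch$-module $\Lambda$ is generated by $\vac$, and the annihilator of $\vac$ is spanned by a subset of $\BB$.
\end{cor}

The corollary is immediate. The theorem is deduced in Section 3.5 from Propositions 3.3 and 3.4.

\paragraph{3.2} The weight $\tilde\theta$ is dominant. Let $I$ be the set of simple roots orthogonal to it. It defines a parabolic subalgebra $\mathfrak p=\lv\oplus\mathfrak u$ of $\hg$ with $\lv$ finite-dimensional. The Weyl group of $\lv$ is the stabilizer $\hW_\theta$.

If $\zeta\in\theta+X$ and $\beta\in I$, then $\langle\tilde\zeta,\beta^\vee\rangle$ is an integer. We call $\zeta$, and also $L(\zeta)$, \emph{free} if $\zeta\in\theta+X$ and all these integers are $\leq0$. Equivalently, $\zeta\in\theta+X$ and no Chevalley generator $f_\beta$, $\beta\in I$, is locally nilpotent on $L(\zeta)$. Each $\hW_\theta$-orbit in $\theta+X$ contains exactly one free element.

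\begin{lem}\label{L:test} Suppose that $M\in\OO$ has a free composition factor. Choose one, $L(\zeta)$, with $|\zeta-\theta|$ minimal, and let $\lambda\in X^+$ be $W_0$-conjugate to $\zeta-\theta$. Then there is a homomorphism $M(\theta)\otimes Y_\lambda\to M$ whose image has $L(\zeta)$ as a composition factor.
\end{lem}
\begin{proof} After passing to a submodule generated by one weight vector, we may assume that $M$ maps onto $L(\zeta)$ and that all its composition factors $L(\xi)$ have $\xi\in\theta+X$.

Grade $M$ by giving the weight $\gamma-\hat\rho$ the degree $(\gamma,\tilde\theta)$. Then $\lv$ preserves degrees, $\mathfrak u$ raises them, and each piece $M_j$ has finite length in category $\OO$ for $\lv$. By (\ref{E:par}), the top degree of $L(\xi)$ is $-\frac12|\xi-\theta|^2$. Let $d=-\frac12|\lambda|^2$ be the top degree of $L(\zeta)$. Grade $Y=Y_\lambda$ by giving the weight $\gamma$ the degree $(\gamma,\tilde\theta)$. The pieces $Y_j$ are finite-dimensional, and $\tilde\zeta-\tilde\theta$ is a weight of $Y_d$.

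Let $\St$ be the Verma module for $\lv$ of highest weight $\tilde\theta-\hat\rho$. This weight is $-1$ on the simple coroots of $\lv$, so $\St$ is simple and projective. Writing $\Ind$ for induction from $\mathfrak p$, we have $M(\theta)\otimes Y=\Ind(\St\otimes Y)$.

As $\zeta$ is free, the simple $\lv$-module $L(\zeta)_d$ is a Verma module. Hence $\St$ is a composition factor of its tensor product with the contragredient of $Y_d$. This gives a surjection $\St\otimes Y_d\to L(\zeta)_d$, which lifts by projectivity to $\phi:\St\otimes Y_d\to M_d$.

Let $j>d$. By the choice of $\zeta$, no composition factor of $M$ that meets degree $j$ is free. So on each $\lv$-composition factor of $M_j$ some $f_\beta$, $\beta\in I$, is locally nilpotent. This property survives tensoring with a finite-dimensional weight module $F$, whereas $f_\beta$ is injective on $\St$. Therefore $\Hom_\lv(\St\otimes F,M_j)=0$. Taking $F=\mathfrak u_{j-d}\otimes Y_d$, we see that $\mathfrak u$ kills the image of $\phi$. Thus $\phi$ induces a map
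$$J'=\Ind(\St\otimes Y_d)\to M$$
whose composite with $M\to L(\zeta)$ is onto.

Now $J'$ is a submodule of the quotient $J=\Ind(\St\otimes Y/Y_{>d})$ of $M(\theta)\otimes Y$. The module $J$ is a union of submodules with finite Verma flags, so $\Omega$ is locally finite on it. The Verma modules in $J/J'$ have highest weights $\tilde\theta+\gamma-\hat\rho$, where $\gamma$ is a weight of $Y_j$ with $j<d$. On them $\Omega$ equals
$$(\tilde\theta+\gamma,\tilde\theta+\gamma)=2j+(\gamma,\gamma)\leq2j+|\lambda|^2<0.$$
So the generalized kernel $J^0$ of $\Omega$ on $J$ is a direct summand of $J$, and it is also the generalized kernel on $J'$. It maps onto $L(\zeta)$, since $\Omega$ vanishes there. The composite $M(\theta)\otimes Y\to J\to J^0\to M$ is as required.
\end{proof}

\paragraph{3.3} Fix $\nu\in X^+$ and a reduced expression $\hat x=s_1\cdots s_r$ in $\hW$. Put
$$Q=G_{s_r}\cdots G_{s_1}L(\rho+\nu),\qquad\eta=\hat x^{-1}(\rho+\nu).$$

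\begin{prop} The element $\eta$ is free, and $[Q:L(\zeta)]=\delta_{\zeta,\eta}$ for all free $\zeta$.
\end{prop}
\begin{proof} Let $\alpha_j$ be the simple root of $s_j$, and put
$$Q_j=G_{s_j}\cdots G_{s_1}L(\rho+\nu),\qquad\xi_j=s_j\cdots s_1\rho,\qquad\eta_j=s_j\cdots s_1(\rho+\nu).$$
By minimality of $\hat x$ we have $(\tilde\xi_j,\alpha_j)>0$, and $\hat x\beta>0$ for $\beta\in I$. A positive real root $\gamma$ with $(\tilde\xi_0,\gamma)\leq0$ lies in $-R^++\Z\delta$, so $(\tilde\eta_0,\gamma)\leq(\tilde\xi_0,\gamma)$ by (\ref{E:par}). For $\gamma=s_1\cdots s_{j-1}\alpha_j$ this gives $(\tilde\eta_j,\alpha_j)>0$. For $\gamma=\hat x\beta$, $\beta\in I$, it shows that $\eta$ is free.

We claim that $Q_j$ has leading term $\eta_j$ and carries a contravariant form which is nonzero on its leading line. For $j=0$ take the Shapovalov form. Assume the claim for $j-1$. Then $Q_j$ has leading term $\eta_j$, by Lemma \ref{L:tw} i) and (\ref{E:lift}). Let $m$ span its leading line, and let $\pi:T_{s_j}Q_j\to Q_{j-1}$ be the counit of the adjunction. The vector $m$ defines a nonzero map $M(\eta_j)\to Q_j$. Its adjoint
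$$M(\eta_{j-1})\simeq T_{s_j}M(\eta_j)\to T_{s_j}Q_j\stackrel{\pi}{\to}Q_{j-1}$$
is nonzero too. By Lemma \ref{L:tw} iv), $\pi(f^{-1}m)$ spans the leading line of $Q_{j-1}$. Pull back the form along $\pi$ and apply Lemma \ref{L:form}, with $k=\langle\tilde\eta_j,\alpha_j^\vee\rangle>0$. This proves the claim.

From now on $m$ spans the leading line of $Q$, and $B$ is a contravariant form on $Q$ with $B(m,m)\neq0$. Lemma \ref{L:tw} ii)--iv) gives
$$\Hom(M(\theta)\otimes Y_\lambda,Q)\simeq\Hom(M(\rho)\otimes Y_\lambda,L(\rho+\nu)).$$
By Lemma \ref{L:loop}, the sum of these spaces over all $\lambda$ has dimension at most $1$. Every composition factor $L(\zeta)$ of $Q$ has $\zeta\succeq\eta$, and hence $|\zeta-\theta|\geq|\eta-\theta|$ by (\ref{E:par}). So Lemma \ref{L:test} applies to $Q$ and $\eta$, and yields a homomorphism whose image contains $m$. Up to a scalar there is no other. Applying Lemma \ref{L:test} to submodules, we conclude that
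\begin{equation}\label{E:sub}
\text{a submodule of $Q$ not containing $m$ has no free composition factor.}
\end{equation}

Let $Q'=Um$ and $Q''=\{m'\in Q\mid B(m',Q')=0\}$. By (\ref{E:sub}), applied to the maximal submodule of the highest weight module $Q'$, the only free factor of $Q'$ is $L(\eta)$. By (\ref{E:sub}) again, $Q''$ has none. Since $B$ embeds $Q/Q''$ in $DQ'$, the only free factor of $Q$ is $L(\eta)$. It occurs once because $\eta$ is the leading term.
\end{proof}

\paragraph{3.4} We now show that the terms $[M']$ in Lemma \ref{L:tw} i) do not affect the free factors of $Q$. Say that $\chi\in K$ has \emph{depth} $\geq j$ if $[w\chi:L(\zeta)]=0$ for all free $\zeta$ and all $w\in\hW$ with $\hat l(w)<j$. Let $\OO_j$ consist of the modules in $\OO$ all of whose composition factors have depth $\geq j$. For $M\in\OO$ we have
\begin{equation}\label{E:add}
[w[M]:L(\zeta)]=\sum_\xi[M:L(\xi)]\;[w[L(\xi)]:L(\zeta)],
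\end{equation}
and the sum is finite.

\begin{lem}\label{L:depth} Let $M\in\OO_j$.
\begin{enumerate}
\item[i)] If $j\geq1$, then $G_sM\in\OO_{j-1}$ for every simple reflection $s\in\hW$.
\item[ii)] For all simple reflections $t_1,\ldots,t_j\in\hW$ and all free $\zeta$,
$$[G_{t_j}\cdots G_{t_1}M:L(\zeta)]=[t_j\cdots t_1[M]:L(\zeta)].$$
\end{enumerate}
\end{lem}
\begin{proof} We use induction on $j$, the case $j=0$ being clear. Write $[G_sM]=s[M]+[M']$, where $M'\in\OO_j$. By (\ref{E:add}), $[M]$ and $[M']$ have depth $\geq j$, so $[G_sM]$ has depth $\geq j-1$.

Statement i) is trivial for $j=1$. For $j\geq2$, induction gives $G_sM\in\OO_{j-2}$. Take $w$ of length $j-2$ and $\zeta$ free, and apply (\ref{E:add}) to $G_sM$. The left side is zero. Each term on the right is nonnegative, by ii) for $j-2$. So each term vanishes, which proves i).

For ii), apply the induction hypothesis to $G_{t_1}M\in\OO_{j-1}$. The class $[M']$ contributes nothing, as it has depth $\geq j$.
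\end{proof}

\begin{prop} For all free $\zeta$ we have $[\hat x^{-1}[L(\rho+\nu)]:L(\zeta)]=[Q:L(\zeta)]$.
\end{prop}
\begin{proof} By Lemma \ref{L:depth} it is enough to show that $\chi=[L(\rho+\nu)]$ has depth $\geq r$.

Let $\zeta$ be free. The functional $[\,\cdot:L(\zeta)]$ vanishes on $[M(\xi)]$ unless $\xi\in\theta+X$. It is also $\hW_\theta$-invariant. Indeed, for $\xi\in\theta+X$ and $\beta\in I$, one of $M(\xi)$, $M(s_\beta\xi)$ embeds in the other, and $f_\beta$ is locally nilpotent on the quotient. On the other hand, $\chi$ is supported on $X$. It is $W_0$-anti-invariant, because $L(\rho+\nu)$ is locally finite over $\g$.

Suppose that $\hat l(w)<r$ and $[w\chi:L(\zeta)]\neq0$. Then $wX$ meets $\theta+X$, so $w^{-1}\theta\in X$. By Lemma \ref{L:min} ii), some reflection $s\in W_0$ satisfies $wsw^{-1}\in\hW_\theta$. Then
$$[w\chi:L(\zeta)]=[ws\chi:L(\zeta)]=-[w\chi:L(\zeta)],$$
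a contradiction.
\end{proof}

\paragraph{3.5}\textit{Proof of Theorem 3.1.} An element $\bb_{\xi,\xi'}$ with $\xi\notin W\rho$ kills $\vac$ by definition. The remaining elements of $\BB$ are the $\bb_{a,wb}$, with $w$ longest in $W_awW_b$. Fix one. Then $\bb_{a,wb}\vac$ is the element (\ref{E:c}) of $\NN C_b$. Let $\nu\in X^+$ with $\rho+\nu=zb$, where $z$ is longest in $zW_b$. The coefficient of $\bb^+_\nu$ in $\bb_{a,wb}\vac$ is $c_{w,z}$. We must show that it is $1$ if $(a,wb)$ is $W$-conjugate to $(\rho,\rho+\nu)$, and $0$ otherwise.

Write $\hat x=x'g$ with $x'\in W$ and $g\hA\subset A$. Then $g\theta\in\overline A$ is $W$-conjugate to $\rho$. So $g\theta=a$ and $x'\in xW_a$. Put $\zeta=g^{-1}wb\in\theta+X$. If $\beta\in I$, the root $g\beta$ is orthogonal to $\tilde a$. Its reflection therefore lies in $W_a$, and the root is positive on $A$. Since $w\in W^{\max}$, it is negative on $wA$. Hence $\zeta$ is free.

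At $v=1$ we have $x'C_w=xC_w=\sum_{z'}c_{z'}C_{z'}$ in $\Z W$, where each $z'$ is longest in $z'W_b$. Moreover $c_z=c_{w,z}$ by Lemma \ref{L:pos}. Compare the coefficients of $y\in W$ and use (\ref{E:KT}), first for $g$ and then for the identity:
$$[\hat x^{-1}[M(yb)]:L(\zeta)]=p_{x'^{-1}y,w}(1)=\sum_{z'}c_{z'}\,p_{y,z'}(1)=\sum_{z'}c_{z'}\,[M(yb):L(z'b)].$$
By linearity we may replace $M(yb)$ by $L(zb)$ at both ends. Propositions 3.3 and 3.4 then give
$$c_{w,z}=[\hat x^{-1}[L(\rho+\nu)]:L(\zeta)]=\delta_{\zeta,\eta}.$$
If $\zeta=\eta$, then $x'$ maps $(a,wb)$ to $(\rho,\rho+\nu)$. Conversely, if these pairs are $W$-conjugate, then $(\theta,\zeta)$ and $(\theta,\eta)$ are $\hW$-conjugate. So $\zeta$ and $\eta$ are free elements of one $\hW_\theta$-orbit, and they are equal.\qed

\paragraph{3.6} The definitions of $\Lambda$ and $\Sch$ also make sense with $W_0\ltimes n\Z R$ in place of $W$, which is the choice made in \cite{LRS}. The two groups differ only when there are two root lengths and every $d_\alpha$ divides $n$. The following example shows that (\ref{E:0}) may then fail for $W_0\ltimes n\Z R$.

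Take type $G_2$ and $n=3$. Let $s_1,s_2$ correspond to the short and the long simple root, so that $(s_0s_1)^3=(s_0s_2)^2=1$. Then $a=\omega_1$, $W_a=\{1,s_2\}$, $x=s_0s_1$ and $\rho+\omega_1=xs_2s_1s_2a$. Abbreviate $\epsilon H_{s_is_j\cdots}$ to $N_{ij\cdots}$. We have $\vac=N_{012}+vN_{01}$ and
$$\vac\,C_{s_1}=N_{0121}+vN_{012}+N_{01}+vN_0,\qquad\vac\,C_{s_1}C_{s_2}=|\omega_1\rangle+2\vac.$$
Since $C_{s_2s_1s_2}=C_{s_2}(C_{s_1}C_{s_2}-1)$, we get $\bb_{\omega_1}\vac=|\omega_1\rangle+\vac$. This is not $\bb^+_{\omega_1}$.

\section{An extension to the antispherical module.}

\paragraph{4.1} The Fock space only involves the stabilizers $W_b$ of points of $X$, and for small $n$ none of these is trivial. We now remove this restriction. The notation is that of Section 1.5, and cells are those of the Coxeter group $W$.

\begin{theo} For every $w\in W^{\max}$, either $\epsilon H_xC_w=0$, or $\epsilon H_xC_w=\epsilon C_z$ for some $z\in{}^0W$ in the left cell of $w$. An element $z\in{}^0W$ arises in this way if and only if its two-sided cell meets $W^{\max}$, and then it arises from exactly one $w$.
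\end{theo}

We use the following properties of a two-sided cell $\mathbf c$ of an affine Weyl group (see \cite[8.6, Ch.~13--15 and 18.4]{L2}).
\begin{enumerate}
\item[a)] The cell $\mathbf c$ is stable under inversion, and each left cell in $\mathbf c$ meets each right cell in $\mathbf c$. Right descent sets are constant on left cells, and left descent sets are constant on right cells.
\item[b)] There is an integer $\mathbf a$ such that, for $z\in\mathbf c$ and $y,g\in W$, the coefficient of $C_z$ in $v^{\mathbf a}C_yC_g$ lies in $\N[v]$. If $y$ and $z$ are in the same right cell, its constant term is nonzero for some $g$.
\end{enumerate}

\paragraph{4.2}\textit{Proof of Theorem 4.1.} Consider the map of right $\HH$-modules
$$\Phi:C_a\HH\to\NN,\qquad m\mapsto\epsilon H_xm.$$
Equip the two modules with the $\A$-bilinear forms for which the bases $(C_aH_y)$, with $y$ shortest in $W_ay$, and $(\epsilon H_z)$, with $z\in{}^0W$, are orthonormal. Each $H_s$ is self-adjoint. If $\epsilon H_z$ occurs in $\Phi(C_aH_y)$, then $l(y)-l(z)$ is bounded independently of $y$ and $z$. So $\Phi$ has an adjoint $\Psi$, which is $\HH$-linear.

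The bases $(C_w)_{w\in W^{\max}}$ and $(\epsilon C_z)_{z\in{}^0W}$ span the same $\Z[v]$-lattices as the orthonormal bases, and agree with them modulo $v$. By Lemma \ref{L:pos}, $\Phi$ preserves these lattices. Hence so does $\Psi$, and
$$\Psi(\epsilon C_z)\equiv\sum_wc_{w,z}\,C_w\pmod v.$$
Suppose that $c_{w,z}\neq0$. Then $C_z$ occurs in $H_xC_w$, and $C_w$ occurs in $\Psi(\epsilon)C_z$. So $w$ and $z$ lie in the same left cell.

The endomorphism $\Phi\Psi$ of $\NN$ reduces modulo $v$ to the matrix $P$ with entries
$$P_{z',z}=\sum_wc_{w,z'}\,c_{w,z}\in\N.$$
This matrix fixes the basis vector $z$ exactly when $c_{w,z}\neq0$ for a single $w$, and $\Phi(C_w)=\epsilon C_z$ for that $w$. So it remains to prove that $P$ fixes $z$ whenever the two-sided cell $\mathbf c$ of $z$ contains some $w'\in W^{\max}$.

By a), the right cell of $z$ meets the left cell of $w'^{-1}$ in an element $y$. This $y$ lies in ${}^0W$ and is longest in $yW_a$. Any $w$ with $c_{w,y}\neq0$ is in the left cell of $y$, hence is longest in $W_awW_a$. Theorem 3.1 therefore shows that $P$ fixes $y$.

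Since $\Phi\Psi(\epsilon C_{z'})=\Phi\Psi(\epsilon)C_{z'}$, the map $\Phi\Psi$ acts on the subquotient of $\NN$ with basis $\epsilon C_{z'}$, $z'\in{}^0W\cap\mathbf c$. There it commutes with right multiplication by $v^{\mathbf a}C_g$, which preserves the lattice by b). Choose $g$ as in b), apply it to $\epsilon C_y$, and reduce modulo $v$. We find that $P$ fixes a vector $\gamma=(\gamma_{z'})$ with entries in $\N$ and $\gamma_z>0$.

If $\gamma_{z'}>0$, then row $z'$ of $P$ is nonzero, and so $P_{z',z'}\geq1$. Thus the columns of $P-1$ indexed by the support of $\gamma$ are nonnegative. Since $(P-1)\gamma=0$, they vanish. In particular $P$ fixes $z$.\qed

\section{Appendix}

We keep the notation of Section 2.4. The automorphism $\sigma$ maps $e$ to $-f$ and $f$ to $-e$, and $\sigma^2=(-1)^{\mathrm{ad}\,h}$. It commutes with $u\mapsto u^*$, because it also equals $\exp(-\ad e)\exp(\ad f)\exp(-\ad e)$. If $m\in M_f$ and $hm=(k-1)m$, then for all $j\in\Z$
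\begin{equation}\label{E:ef}
ef^{-j}m=f^{-j}em-j(j+k)f^{-j-1}m.
\end{equation}

\paragraph{5.1}\textit{Proof of Lemma \ref{L:tw}.} i) Fix a weight $\gamma$. Only finitely many $M(\xi)$, $\xi\in\Xi$, have a weight in $\gamma+\Z\alpha$, and for each of them $\dim M(\xi)_{\gamma-j\alpha}$ is constant for $j\gg0$. So the same is true of $\dim M_{\gamma-j\alpha}$. The kernel $M^{\mathrm{tor}}$ of $M\to M_f$ is integrable for $e,h,f$. Its character is $s$-invariant, so it vanishes in the weights $\gamma-j\alpha$ for $j\gg0$. Hence $\dim(M_f)_\gamma=\lim_j\dim M_{\gamma-j\alpha}$, and
$$\ch(M_f/M)-\ch M^{\mathrm{tor}}=\ch M_f-\ch M$$
can be computed term by term from $[M]$.

We have $\ch M(\xi)=e^{\tilde\xi-\hat\rho}\,\Pi\sum_{j\leq0}e^{j\alpha}$, where $\Pi$ is $s$-invariant. For this module the difference above is $e^{\tilde\xi-\hat\rho}\,\Pi\sum_{j>0}e^{j\alpha}$, and $s$ transforms it into $\ch M(s\xi)$. Thus $[T_sM]=s[M]+[M^{\mathrm{tor}}]$. Apply this to $DM$ and dualize.

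ii) Put $\tau(u)=\sigma^{-1}(u)^*$. This anti-automorphism sends $f$ to $-f$, so it acts on $U_f/U$. The operator $\kappa=\exp(\pi\sqrt{-1}\,h)$ on a weight module satisfies $u\kappa=\kappa\,\tau^2(u)$. For weight modules $M$ and $N$, a map $T_sM\to DN$ is the same as a pairing $B$ of $(U_f/U)\otimes_UM$ with $N$ such that
$$B(up\otimes m,m')=B(p\otimes m,\tau(u)m').$$
The rule $B'(\tau(p)\otimes m',m)=B(p\otimes\kappa m,m')$ is a natural bijection onto the pairings of the same kind with $M$ and $N$ exchanged. These are the maps $M\to DT_sN$. Now replace $N$ by $DN$.

iii) As $f$ is locally nilpotent on $Y$, it acts bijectively on $M_f\otimes Y$. It acts locally nilpotently on the kernel and the cokernel of $M\otimes Y\to M_f\otimes Y$. So $(M\otimes Y)_f=M_f\otimes Y$. Moreover $Y$ is isomorphic to its twist by $\sigma$, being integrable.

iv) The module $M(\xi)$ is induced from the module $\C[f]m$ over the minimal parabolic subalgebra attached to $\alpha$. This subalgebra is $\sigma$-stable, and localization commutes with the induction. By (\ref{E:ef}) with $k>0$, the module $\C[f,f^{-1}]m/\C[f]m$ is freely generated over $\C[e]$ by $f^{-1}m$, which is killed by $f$. Its twist is therefore a Verma module, of highest weight $s(\tilde\xi-\hat\rho+\alpha)=s\tilde\xi-\hat\rho$.\qed

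\paragraph{5.2}\textit{Proof of Lemma \ref{L:form}.} After splitting $M$ into a direct sum, we may assume that the eigenvalues of $h$ lie in one class modulo $\Z$. Since $\sigma$ commutes with $u\mapsto u^*$, we can view $B$ as a contravariant form on $M_f$. We use the same letter for a vector of $M$ and its image in $M_f$. For $m,m'\in M_f$, $j\in\Z$ and $z\in\C$ put
$$B_j(m,m')=(-1)^jB(f^{-j}m,f^{-j}m'),\qquad g_k(z)=\frac1{\Gamma(z)\Gamma(z+k)}.$$
We shall interpolate $B_j$ in $j$ and differentiate at $0$.

Let $m\in M$ with $hm=(k-1)m$, and let $m'\in M_f$. We claim that there are constants $a_i$, almost all zero, such that
\begin{equation}\label{E:gam}
B_j(m,m')=\sum_{i\geq0}a_i\,g_{k+i}(j)\qquad\text{for }j\gg0.
\end{equation}
Contravariance and (\ref{E:ef}) give
\begin{equation}\label{E:rec}
B_j(m,m')-j(j+k)B_{j+1}(m,m')=B_j(em,f^{-1}m').
\end{equation}
On the other hand,
$$g_{k+i}(z)-z(z+k)\,g_{k+i}(z+1)=i\,g_{k+i+1}(z).$$
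By induction on the least power of $e$ killing $m$, the right side of (\ref{E:rec}) is a combination of $g_{k+2}(j),g_{k+3}(j),\ldots$ for $j\gg0$. So (\ref{E:rec}) has a particular solution of the form (\ref{E:gam}). For $j\gg0$ the solutions of the homogeneous equation are the multiples of $g_k(j)$. This proves the claim.

Let $\mathcal E$ be the space of entire functions $\varphi$ such that $\varphi/g_k$ is rational. It depends only on $k$ modulo $\Z$. It is stable under integer shifts and under multiplication by polynomials, and its elements are determined by their values at large integers. Using (\ref{E:gam}) and the identity
$$B_j(f^{-i}m,m')=(-1)^iB_{j+i}(m,f^im'),$$
we obtain, for all $m,m'\in M_f$, a unique function $z\mapsto\varphi_z(m,m')$ in $\mathcal E$ which equals $B_j(m,m')$ at large integers $j$. It is bilinear in $m,m'$. By (\ref{E:gam}), $\varphi_0(m,m')=0$ if $m\in M$. The same argument for the transpose of $B$ shows that $\varphi_0(m,m')=0$ if $m'\in M$.

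For $u\in U$ consider the $U_f$-valued polynomial
$$u_z=\sum_{i\geq0}\binom zi(\ad f)^i(u)\,f^{-i}.$$
For $j\in\N$ we have $u_j=f^juf^{-j}$, whence $B_j(u_jm,m')=B_j(m,(u^*)_jm')$. Therefore
$$\varphi_z(u_zm,m')=\varphi_z(m,(u^*)_zm')\qquad\text{for all }z\in\C.$$
Take $m,m'\in M$ and differentiate at $z=0$. The terms in which $u_z$ or $(u^*)_z$ is differentiated vanish, because $\varphi_0$ is zero as soon as one argument lies in $M$. So
$$B^\sharp(m,m')=\frac{d}{dz}\,\varphi_z(m,m')\Big|_{z=0}$$
is a contravariant form on $M$.

Finally, suppose that $em=0$ and $k>0$. Then (\ref{E:rec}) shows that $B_j(m,m)=a_0\,g_k(j)$ for all $j\geq1$. Hence $B(f^{-1}m,f^{-1}m)=-a_0/\Gamma(k+1)$ and $B^\sharp(m,m)=a_0/\Gamma(k)$, which gives the stated formula.\qed

\end{document}
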